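\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{trace}
\def\<{\langle}
\def\>{\rangle}

\title{COMPACT EINSTEIN FOUR-MANIFOLDS\\ IN CODIMENSION TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
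\maketitle

\begin{abstract}
\noindent
We prove that a compact Einstein four-manifold isometrically immersed in $\R^6$ or
$\Sp^6$ is either a round sphere or is covered by a product of two round two-spheres.
\end{abstract}

\section{Introduction and main results}

Einstein hypersurfaces of space forms have been understood since the work of Cartan,
Thomas and Fialkow in the 1930s \cite{Fi}. In dimension at least three, they either have
constant sectional curvature or are pieces of a product of two spheres lying in a sphere.
Much less is known in codimension two. Since Einstein three-manifolds have constant
curvature, the first case to be understood is the following Main Problem:

\medskip
\emph{Determine the Einstein four-manifolds that can be isometrically immersed in a
six-dimensional space form $\Q_c^6$ of curvature $c$.}

\medskip
For $c=0$, the problem was taken up by Verstraelen and Zafindratafa \cite{VZ}, who assumed
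the normal bundle to be flat and listed the possible second fundamental forms at a point.
As Dajczer, Onti and Vlachos point out in \cite{DOV}, this did not lead to a description
of the submanifolds themselves. The classifications available so far require strong
additional hypotheses. Matsuyama \cite{Ma} treated minimal immersions, and Onti \cite{On}
those with flat normal bundle and parallel mean curvature vector. The results of
\cite{DOV} concern submanifolds with a principal normal of multiplicity $n-2$ and, in
dimension $n\geq5$, certain warped products.

Locally there are many solutions. The product of any two surfaces of $\R^3$ with the same
constant curvature is one, and \cite{DOV} contains rotational examples with arbitrary
Einstein constant, among them the complete Riemannian Schwarzschild metric. We solve the
Main Problem for compact manifolds when $c\geq0$, with no assumption on the immersion or on
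the Einstein constant.

\begin{theorem}\label{main}
Let $M^4$ be a compact connected Einstein manifold and let $f:M^4\to\Q_c^6$, $c\geq0$, be
an isometric immersion. Then either $M^4$ is isometric to a round sphere, or its universal
cover is a product $\Sp^2\times\Sp^2$ of round spheres of the same radius. If $c=0$, in the
second case $M^4=\Sp^2\times\Sp^2$ and $f$ is the standard embedding into
$\R^3\times\R^3$.
\end{theorem}

In particular, no compact Einstein four-manifold with zero or negative scalar curvature
admits an isometric immersion into a six-sphere, whatever its radius.

The first step of the proof is local and valid for every $c$. It shows that the flatness
assumption of \cite{VZ} is almost always automatic.

\begin{theorem}\label{local}
Let $M^4$ be a connected Einstein manifold and let $f:M^4\to\Q_c^6$ be an isometric
immersion whose normal bundle is not flat. Then either $M^4$ has constant curvature $c$, or
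$c>0$ and $M^4$ is locally isometric to the product of two spheres of curvature $2c$.
\end{theorem}

For vacuum space-times in a flat six-dimensional space, flatness of the normal bundle was
stated without proof by Yakupov in 1973. Barnes \cite{Ba} questioned this statement and
found pointwise solutions of the Gauss equation that violate it. Example \ref{lorentz}
gives an actual immersion that does so. Thus Theorem \ref{local} depends on the signature.

Our starting point is an idea of de Freitas \cite{Fr}, who classified the submanifolds of
codimension two with homothetic Gauss map. He observed that if two self-adjoint operators
have squares adding up to a multiple of the identity, then each square commutes with both
operators, and the space splits into blocks on which the operators either commute or are
trace-free. The Gauss map of an Einstein submanifold is in general not homothetic. However,
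if $\alpha$ is the second fundamental form, $H$ the mean curvature vector and
$\Ric=\rho\<\cdot,\cdot\>$, then completing the square in the Gauss equation gives
\begin{equation}\label{square}
B_1^2+B_2^2=(4\|H\|^2-\mu)I,\qquad \mu=\rho-3c,
\end{equation}
where $B_1,B_2$ are the shape operators of $\beta=\alpha-2\<\cdot,\cdot\>H$ in an
orthonormal normal frame. Hence his decomposition applies to $\beta$.

This yields Theorem \ref{local} and a restriction on the eigenvalues of the self-dual Weyl
curvature $W^+$, which brings us close to a recent line of work. Wu \cite{Wu} and LeBrun
\cite{Le2} showed that a compact Einstein four-manifold with $\det W^+>0$ is conformally
K\"ahler, up to a double cover. Catino and Dameno \cite{CD} reached the same conclusion
assuming only that the largest eigenvalue of $W^+$ is everywhere simple. Their theorem does
not apply here, because our restriction allows that eigenvalue to be multiple. We get
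around this in two ways. For $\mu>0$, we integrate only over the region where some
sectional curvature is less than $c$, and the decomposition forces the boundary term to
vanish. For $\mu<0$, the immersion provides a smooth eigenframe across the set where the
two largest eigenvalues meet, and that set contributes with the favourable sign.

\section{Einstein four-manifolds}

This section collects the intrinsic facts that we need. Let $(M^4,g)$ be a connected
oriented Einstein manifold with $\Ric=\rho g$. The metric is real analytic in harmonic
coordinates \cite{DK}. The curvature operator $\cR$, normalized to be the identity on the
unit sphere, preserves the bundles $\Lambda^\pm$ of self-dual and anti-self-dual forms, and
$\cR|_{\Lambda^\pm}=W^\pm+\frac{\rho}{3}I$. We write
$\lambda_1\geq\lambda_2\geq\lambda_3$ for the eigenvalues of $W^+$ and
$|W^+|^2=\sum\lambda_i^2$. The Weitzenb\"ock formula \cite{De} and the refined Kato
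inequality \cite{GL} read
\begin{equation}\label{weitz}
\Delta|W^+|^2=2|\nabla W^+|^2+4\rho|W^+|^2-36\det W^+,\qquad
\big|\nabla|W^+|\big|^2\leq\tfrac35|\nabla W^+|^2,
\end{equation}
the latter wherever $W^+\neq0$.

The next two results are due to Derdzi\'nski \cite[Proposition 5]{De} and to LeBrun
\cite{Le1}, respectively.

\begin{theorem}\label{derd}
Suppose that $W^+$ has at most two distinct eigenvalues at each point and does not vanish
identically. Then $W^+$ vanishes nowhere, and $|W^+|^{2/3}g$ is a K\"ahler metric
compatible with the orientation, on $M^4$ or on a double cover.
\end{theorem}

\begin{theorem}\label{lebrun}
If a compact complex surface carries an Einstein metric that is Hermitian but not
K\"ahler, then it is the blow-up of $\mathbb{CP}^2$ at one, two or three points.
\end{theorem}

Recall that two orthogonal complex structures of opposite orientations commute, and that
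their product is an involution with two-dimensional eigenspaces. If both are parallel, the
metric is therefore locally a product of surfaces.

\begin{corollary}\label{typeD}
Suppose that $M^4$ is compact, that $W^+$ and $W^-$ have the same eigenvalues at each
point, and that $\lambda_1>\lambda_2=\lambda_3$ on a nonempty open set. Then the universal
cover of $M^4$ is a product of two round two-spheres of the same radius.
\end{corollary}

\begin{proof}
By analyticity, the discriminant of $W^\pm$ vanishes on all of $M^4$. Applying Theorem
\ref{derd} to both orientations, we find a finite cover $\hat M$ on which
$\hat g=|W^+|^{2/3}g=|W^-|^{2/3}g$ has parallel complex structures $J^\pm$ of opposite
orientations. So $\hat g$ is locally a product of surfaces. If $\hat M$ is simply
connected, it is diffeomorphic to $\Sp^2\times\Sp^2$ by de Rham's theorem. Hence $\hat M$
is not a blow-up of $\mathbb{CP}^2$, and Theorem \ref{lebrun} shows that $g$ is K\"ahler
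for $J^+$. The conformal factor is then constant, so $g$ is locally a product of two
surfaces of curvature $\rho$. The eigenvalues of $\cR|_{\Lambda^+}$ are $\rho,0,0$. Since
the simple one is the largest, $\rho>0$.
\end{proof}

We now derive a divergence formula. Identify a two-form $\omega$ with the skew-symmetric
endomorphism $J$ given by $\omega(X,Y)=\<JX,Y\>$, and one-forms with vector fields. An
\emph{eigenframe} is a triple of smooth local sections $J_1,J_2,J_3$ of $\Lambda^+$ with
\[
J_i^2=-I,\qquad J_1J_2=J_3,\qquad W^+J_i=\ell_iJ_i .
\]
The functions $\ell_i$ are smooth, but are not assumed to be ordered. With $(i,j,k)$ a
cyclic permutation of $(1,2,3)$, define $\psi_i$ and $\theta_i$ by
\[
\nabla J_i=\psi_k\otimes J_j-\psi_j\otimes J_k,\qquad \psi_i=J_i\theta_i .
\]
If we change the sign of $J_j$, or of $J_k$, or interchange the two, then both
$J_i=J_jJ_k$ and $\psi_i$ change sign. Thus the vector fields $\theta_i$ depend only on
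the three lines spanned by the eigenframe, and are permuted along with them.

\begin{lemma}\label{identity}
For any eigenframe we have
\begin{equation}\label{bianchi}
\nabla\ell_i=(\ell_j-\ell_i)\theta_k+(\ell_k-\ell_i)\theta_j .
\end{equation}
Wherever $\ell_i>0$, the vector field
$V_i=\ell_i^{-1/3}(\ell_j-\ell_k)(\theta_j-\theta_k)$ satisfies
\begin{equation}\label{div}
\dv V_i=-2\ell_i^{-1/3}(\ell_j-\ell_k)^2
-\tfrac23\,\ell_i^{-4/3}(\ell_i-\ell_j)(\ell_i-\ell_k)\|\theta_j-\theta_k\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the two-form of $J_i$. By the second Bianchi identity, the tensor
$2W^+=\sum\ell_m\,\omega_m\otimes\omega_m$ is divergence-free. The coefficient of
$\omega_i$ in this equation is
\[
J_i\nabla\ell_i+(\ell_i-\ell_j)J_j\psi_k-(\ell_i-\ell_k)J_k\psi_j=0 .
\]
Since $J_j\psi_k=J_i\theta_k$ and $J_k\psi_j=-J_i\theta_j$, this is (\ref{bianchi}).

The Ricci identity in $\Lambda^+$ gives
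$d\psi_i+\psi_j\wedge\psi_k=-(\ell_i+\rho/3)\omega_i$. As $|\omega_i|^2=2$, we get
\begin{align*}
\dv(J_i\psi_i)&=\<J_j\psi_i,\psi_k\>-\<J_k\psi_i,\psi_j\>-\<d\psi_i,\omega_i\>\\
&=\<J_j\psi_i,\psi_k\>-\<J_k\psi_i,\psi_j\>+\<J_i\psi_j,\psi_k\>+2(\ell_i+\rho/3),
\end{align*}
that is,
\begin{equation}\label{divtheta}
\dv\theta_i=-2(\ell_i+\rho/3)+\<\theta_i,\theta_j+\theta_k\>-\<\theta_j,\theta_k\>.
\end{equation}
Put $\ell=\ell_i$, $\delta=\ell_j-\ell_k$, $D=\theta_j-\theta_k$ and
$S=\theta_j+\theta_k$. Since $W^+$ is trace-free, $\ell_i-\ell_j=(3\ell-\delta)/2$ and
$\ell_i-\ell_k=(3\ell+\delta)/2$. Equations (\ref{bianchi}) and (\ref{divtheta}) yield
\[
\dv D=-2\delta+2\<\theta_i,D\>,\qquad
\nabla\delta=-2\delta\theta_i-\tfrac{3\ell}{2}D-\tfrac{\delta}{2}S,\qquad
\nabla\ell=-\tfrac{3\ell}{2}S-\tfrac{\delta}{2}D .
\]
Therefore
\[
\ell^{1/3}\dv V_i=\delta\dv D+\<\nabla\delta,D\>-\frac{\delta}{3\ell}\<\nabla\ell,D\>
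=-2\delta^2-\frac{9\ell^2-\delta^2}{6\ell}\|D\|^2,
\]
which is (\ref{div}).
\end{proof}

Let $U$ be the open set where $\lambda_1>\lambda_2$. On $U$ the function $\lambda_1$ is
smooth and positive, and its eigenline is locally spanned by a smooth $J_1$ with
$J_1^2=-I$. For an orthonormal tangent frame $\{e_m\}$, set
\begin{equation}\label{V}
V=\lambda_1^{-1/3}\sum_m J_1\big[(2W^++\lambda_1I)(\nabla_{e_m}J_1)\big]e_m .
\end{equation}
This does not depend on the sign of $J_1$, so $V$ is a smooth vector field on $U$.
Wherever $W^+\neq0$, we also set
\[
\Phi=\lambda_1^{-1/3}(\lambda_2-\lambda_3)^2 .
\]

\begin{lemma}\label{field}
The field $V$ vanishes at the points of $U$ where $\lambda_2=\lambda_3$, and
$\dv V\leq-2\Phi$ on $U$. Moreover, $V=V_1$ for every eigenframe in $U$ with
$\ell_1=\lambda_1$.
\end{lemma}

\begin{proof}
On the orthogonal complement of $J_1$, the operator $2W^++\lambda_1I$ has eigenvalues
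$\pm(\lambda_2-\lambda_3)$. This proves the first assertion. In an eigenframe with
$\ell_1=\lambda_1$, the sum in (\ref{V}) equals
\[
(\ell_2-\ell_3)J_1(J_2\psi_3+J_3\psi_2)=(\ell_2-\ell_3)(\theta_2-\theta_3).
\]
So $V=V_1$, and the inequality follows from (\ref{div}). Eigenframes exist near every point
of $\{\lambda_2>\lambda_3\}\cap U$ and of the interior of $\{\lambda_2=\lambda_3\}\cap U$.
These points are dense in $U$, hence the inequality holds throughout $U$.
\end{proof}

\begin{remark}
The eigenframe calculus and (\ref{bianchi}) are Derdzi\'nski's \cite{De}, and the weight
$\lambda_1^{-1/3}$ is the conformal factor used in \cite{Le2} and \cite{CD}. If $M^4$ is
compact and $U=M^4$, integrating Lemma \ref{field} recovers the theorem of Catino and
Dameno quoted above, for which we claim no novelty. We need the pointwise formula
(\ref{div}) because it remains valid when $\ell_i$ is not the largest eigenvalue.
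\end{remark}

\section{The algebraic structure}

Let $f:M^4\to\Q_c^6$ be an isometric immersion of an Einstein manifold. In this section we
work at a fixed point. Let $A_1,A_2$ be the shape operators for an orthonormal normal basis
$\xi_1,\xi_2$. By the Gauss equation, the operator $\cE=\cR-cI$ is given by
\begin{equation}\label{gauss}
\cE(X\wedge Y)=A_1X\wedge A_1Y+A_2X\wedge A_2Y .
\end{equation}
Its eigenvalues on $\Lambda^+$ are $\kappa_i=\lambda_i+\mu/3$. They satisfy
$\kappa_1\geq\kappa_2\geq\kappa_3$ and $\kappa_1+\kappa_2+\kappa_3=\mu$.

Put $w=2H$. Contracting (\ref{gauss}) gives $2A_w-A_1^2-A_2^2=\mu I$. In terms of
$B_p=A_p-\<w,\xi_p\>I$, this is (\ref{square}). Thus
\[
B_1^2+B_2^2=r^2I,\qquad r^2=\|w\|^2-\mu,\qquad \tr\alpha=2w,\qquad\tr\beta=-2w .
\]
Finally, let $\Gamma=[A_1,A_2]=[B_1,B_2]$. This operator is skew-symmetric and, up to
sign, independent of the normal basis. By the Ricci equation, it vanishes exactly where the
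normal curvature does.

\begin{lemma}\label{alg}
One of the following holds.
\begin{itemize}
\item[(a)] $\Gamma=0$. There is an oriented orthonormal basis with
$\alpha(e_i,e_j)=\delta_{ij}\eta_i$, and there are real numbers $x_1,x_2,x_3$ such that
\[
e_1\wedge e_2\pm e_3\wedge e_4,\qquad e_1\wedge e_3\pm e_4\wedge e_2,\qquad
e_1\wedge e_4\pm e_2\wedge e_3
\]
are eigenvectors of $\cE$ with eigenvalues $x_2x_3$, $x_3x_1$, $x_1x_2$, respectively.
\item[(b)] $\Gamma$ has rank two. Its image $P$ is invariant under the shape operators, and
there are an orthonormal basis $e_3,e_4$ of $\ker\Gamma$ and a normal vector $\eta$ with
\[
\alpha(e_3,e_3)=-\alpha(e_4,e_4)=\eta,\qquad\alpha(e_3,e_4)=0,\qquad\|\eta\|^2=-\mu .
\]
The operator $A_\eta|_P$ has opposite eigenvalues $\pm\sigma$, and the eigenvalues of $\cE$
on each of $\Lambda^\pm$ are $\sigma,-\sigma,\mu$.
\item[(c)] $\Gamma$ is invertible. Then $H=0$, and $A_1,A_2$ are invertible and anticommute
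with $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite{Fr}, the operator $B_1^2=r^2I-B_2^2$ commutes with $B_2$. Hence
\[
B_1\Gamma+\Gamma B_1=B_1^2B_2-B_2B_1^2=0,
\]
and likewise $B_2$ anticommutes with $\Gamma$. It follows that both operators preserve
$\ker\Gamma$ and $P=\operatorname{Im}\Gamma$. On $\ker\Gamma$ they commute. On $P$ each is
conjugate to its negative, and so is trace-free.

If $\Gamma$ is invertible, then $-2w=\tr\beta=0$, so $A_p=B_p$. The subspace
$\ker A_p=\ker A_p^2$ is invariant under both shape operators, hence is contained in
$\ker\Gamma=0$. This gives (c).

If $\Gamma$ has rank two, the trace of $\alpha$ on $P$ is $2w=\tr\alpha$. Thus $\alpha$ is
diagonalizable and trace-free on $\ker\Gamma$, which gives $e_3,e_4$ and $\eta$. From
$\|\pm\eta-w\|^2=r^2$ we get $\<\eta,w\>=0$ and $\|\eta\|^2=-\mu$. In particular,
$A_\eta|_P$ is trace-free. By (\ref{gauss}), for $X\in P$ we have
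\[
\cE(X\wedge e_3)=A_\eta X\wedge e_3,\qquad \cE(X\wedge e_4)=-A_\eta X\wedge e_4,\qquad
\cE(e_3\wedge e_4)=\mu\,e_3\wedge e_4 .
\]
Since $\cE$ commutes with the Hodge star, (b) follows.

If $\Gamma=0$, diagonalize $\alpha$, so that
$\cE(e_i\wedge e_j)=\<\eta_i,\eta_j\>e_i\wedge e_j$. The vectors $z_i=\eta_i-w$ have length
$r$ and add up to $-2w$. Write $z_i=r(\cos\phi_i\,\xi_1+\sin\phi_i\,\xi_2)$. Since
$2\eta_1=(z_1-z_2)-(z_3+z_4)$ and $2\eta_2=-(z_1-z_2)-(z_3+z_4)$, we obtain
\[
\<\eta_1,\eta_2\>=\tfrac14\big(\|z_3+z_4\|^2-\|z_1-z_2\|^2\big)
=\tfrac{r^2}{2}\big(\cos(\phi_1-\phi_2)+\cos(\phi_3-\phi_4)\big),
\]
and the same holds after any permutation of the indices. Then (a) follows with
\[
x_1=r\cos\tfrac{\phi_1+\phi_2-\phi_3-\phi_4}{2},\quad
x_2=r\cos\tfrac{\phi_1-\phi_2+\phi_3-\phi_4}{2},\quad
x_3=r\cos\tfrac{\phi_1-\phi_2-\phi_3+\phi_4}{2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{signs}
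Suppose that $\Gamma=0$. Then $W^+$ and $W^-$ have the same eigenvalues. If in addition
$\kappa_3<0$, then either
\begin{itemize}
\item[(i)] $\kappa_1>0>\kappa_2$, or
\item[(ii)] $\kappa_1=\kappa_2=0$, $\mu<0$, and $\eta_1,\dots,\eta_4$ are pairwise
distinct.
\end{itemize}
\end{corollary}

\begin{proof}
The first claim is contained in Lemma \ref{alg}(a). If no $x_i$ vanishes, then
$\kappa_1\kappa_2\kappa_3>0$, which gives (i). Otherwise two of the $\kappa_i$ vanish, and
$\mu=\kappa_3<0$. In this case each $\eta_i$ has a negative inner product with one of the
others, so it is nonzero. Hence $\<\eta_i,\eta_j\>\leq0<\|\eta_i\|^2$ for all $j\neq i$,
and (ii) follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{local}}

We first prove the local result, then the integral argument, and finally Theorem
\ref{main}. The section ends with the Lorentzian example and a conjecture about the
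hyperbolic case.

\begin{proof}[Proof of Theorem \ref{local}]
We first rule out case (c) of Lemma \ref{alg}. This could be deduced from \cite{Ma}, but
we give a direct reduction to the K\"ahler case. Suppose that $\Gamma$ is invertible at a
point, hence on an open set $O$. There $H=0$ and $A_1^2+A_2^2=-\mu I$. The tensor
\[
(X,Y,Z)\mapsto\sum_m\<(\nabla_X\alpha)(Y,e_m),\alpha(Z,e_m)\>
\]
is symmetric in $X,Y$ by the Codazzi equation, and skew-symmetric in $Y,Z$ because $\mu$ is
constant. So it vanishes. Fixing $X$ and letting $T_p$ be the self-adjoint operator
associated to $\<\nabla_X\alpha,\xi_p\>$, this says that
\begin{equation}\label{AT}
A_1T_1+A_2T_2=0 .
\end{equation}

Write $\Gamma=JQ$, where $Q=(-\Gamma^2)^{1/2}$ is positive definite and $J$ is a smooth
orthogonal complex structure commuting with $Q$. The operators $A_p$ commute with $Q$ and
anticommute with $J$. Thus $L=A_2^{-1}A_1$ is complex linear with respect to $J$, and
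\[
L-L^*=A_2^{-1}\Gamma A_2^{-1}=-J\,A_2^{-1}QA_2^{-1}.
\]
So the complex eigenvalues of $L$ lie in the open lower half-plane, and those of $L^*$ in
the upper one. By (\ref{AT}) we have $T_2=-LT_1$, and the symmetry of $T_2$ gives
$LT_1=T_1L^*$. The complex linear part of $T_1$ satisfies the same relation, so it
vanishes, the spectra of $L$ and $L^*$ being disjoint. Hence $T_1$ and $T_2$ anticommute
with $J$, and $\nabla_X\Gamma=[T_1,A_2]+[A_1,T_2]$ commutes with $J$.

Differentiating $J\Gamma=\Gamma J$ now shows that $\nabla_XJ$ commutes with $\Gamma$. As it
anticommutes with $J$, it anticommutes with the positive definite operator $Q$, and
therefore $\nabla_XJ=0$. Thus $O$ is K\"ahler--Einstein, and $\cR(J)=\rho J$. On the other
hand, (\ref{gauss}) gives
\[
\cR(J)=cJ+A_1JA_1+A_2JA_2=(c+\mu)J=(\rho-2c)J .
\]
Hence $c=0$. But a minimal isometric immersion of a K\"ahler--Einstein manifold into
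Euclidean space is totally geodesic, by a theorem of Di Scala \cite{DS}. This contradicts
$\Gamma\neq0$.

Consequently, case (b) holds on the nonempty open set $O$ where $\Gamma\neq0$. If $\mu=0$,
then $\eta=0$ and $\cE=0$ on $O$. By analyticity, $M^4$ has constant curvature $c$.

Otherwise $a=\sqrt{-\mu}$ is positive. Locally we can choose $e_3,e_4$ and the normal frame
smoothly, with $\eta=a\xi_1$. The eigenvalues of $A_1$ are then $\pm a$ and $\pm\sigma/a$.
We claim that $|\sigma|=a^2$ on $O$. If not, $a$ and $-a$ are simple eigenvalues of $A_1$
on some open subset. Let $\omega=\<\nabla^\perp\xi_1,\xi_2\>$ and $Z=\nabla_{e_3}e_3$. For
$X\perp e_3$, the Codazzi equation
$(\nabla_X\alpha)(e_3,e_3)=(\nabla_{e_3}\alpha)(X,e_3)$ reads
\[
a\,\omega(X)\xi_2=a\<X,Z\>\xi_1-\alpha(X,Z).
\]
The $\xi_1$-component gives $A_1Z=aZ$. Since $Z\perp e_3$, we get $Z=0$, and then
$\omega(X)=0$ for all $X\perp e_3$. The same argument for $e_4$ gives $\omega(X)=0$ for all
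$X\perp e_4$. So $\omega=0$ on an open subset of $O$, which contradicts $\Gamma\neq0$ and
proves the claim.

The eigenvalues of $\cE$ on each of $\Lambda^\pm$ are thus the constants $a^2,-a^2,-a^2$
along $O$. For an eigenframe with $\ell_1>\ell_2=\ell_3$, equation (\ref{bianchi}) gives
$\theta_2=\theta_3=0$, so $J_1$ is parallel. This holds for both orientations, hence $O$ is
locally a product of two surfaces of curvature $\rho$. Comparing the eigenvalues of $\cR$,
we find $c+a^2=\rho$ and $c-a^2=0$. Therefore $c>0$ and $\rho=2c$. By analyticity, the
curvature tensor is parallel on all of $M^4$, and the theorem follows.
\end{proof}

The next proposition is the main global step. It holds for any sign of $c$.

\begin{proposition}\label{key}
Let $M^4$ be a compact connected oriented Einstein manifold and let $f:M^4\to\Q_c^6$ be an
isometric immersion with flat normal bundle. Then $\lambda_1>\lambda_2=\lambda_3$ on the
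open set $\Omega=\{\kappa_3<0\}$.
\end{proposition}

\begin{proof}
By Corollary \ref{signs}, $W^+\neq0$ on $\Omega$, so it suffices to show that $\Phi=0$
there. We distinguish three cases. The letter $C$ stands for constants independent of
$\eps$.

\medskip
a) $\mu>0$. Only alternative (i) of Corollary \ref{signs} can occur in $\Omega$. On the
closure of $\Omega$ we thus have $\kappa_3\leq\kappa_2\leq0$ and $\kappa_1\geq\mu>0$, so
$\overline\Omega\subset U$. On $\partial\Omega$ we have $\kappa_3=0$, which forces
$\kappa_2=\kappa_3$. By Lemma \ref{field}, $V$ vanishes along $\partial\Omega$.

The vector field equal to $V$ on $\Omega$ and to zero elsewhere is therefore Lipschitz on
$M^4$. Its divergence has zero integral and vanishes almost everywhere outside $\Omega$.
Hence
\[
0=\int_\Omega\dv V\leq-2\int_\Omega\Phi,
\]
and $\Phi=0$ on $\Omega$.

\medskip
b) $\mu=0$. Now $\kappa_i=\lambda_i$, so $\Omega=\{W^+\neq0\}$, and
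$\lambda_1>0>\lambda_2$ on $\Omega$. This situation is treated in \cite{Wu} for $\rho>0$,
and by a capacity argument in \cite{CD}. We include a proof along the latter lines.

Let $u=|W^+|^2$. By (\ref{weitz}), we have $\Delta u\geq2|\nabla W^+|^2-Cu$ and
$\|\nabla u\|^2\leq\frac{12}{5}u|\nabla W^+|^2$. Multiplying the first inequality by
$(u+\eps)^{-2/3}$ and integrating by parts gives
\[
2\int_M(u+\eps)^{-2/3}|\nabla W^+|^2
\leq\frac85\int_M(u+\eps)^{-2/3}|\nabla W^+|^2+C .
\]
Since $u\leq6\lambda_1^2$, it follows that $\lambda_1^{-4/3}|\nabla W^+|^2$ is integrable
on $\Omega$.

Differentiating $W^+J_1=\lambda_1J_1$ and using $\lambda_1-\lambda_2\geq\lambda_1$, we get
$\|\nabla\lambda_1\|+\lambda_1|\nabla J_1|\leq C|\nabla W^+|$ on $\Omega$. Then (\ref{V})
gives $\|V\|\leq C\lambda_1^{-1/3}|\nabla W^+|$. Take a smooth function
$\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function
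$\varphi_\eps=\varphi(\lambda_1/\eps)$ has compact support in $\Omega$, so Lemma
\ref{field} yields
\[
2\int_\Omega\varphi_\eps\Phi\leq\int_\Omega\<\nabla\varphi_\eps,V\>
\leq C\int_{\{\eps\leq\lambda_1\leq2\eps\}}\lambda_1^{-4/3}|\nabla W^+|^2 .
\]
The right-hand side tends to zero with $\eps$. Hence $\Phi=0$ on $\Omega$.

\medskip
c) $\mu<0$. Here $\Omega=M^4$ and $\lambda_1\geq-\mu/3>0$. At the points of the compact set
$\Sigma=M^4\setminus U$, alternative (ii) of Corollary \ref{signs} holds. So $\Sigma$ has a
neighbourhood $N$ on which the four $\eta_i$ are distinct and $\lambda_2>0>\lambda_3$. Near
any point of $N$ some shape operator has simple eigenvalues, hence the principal directions
$e_1,\dots,e_4$ are smooth and unique up to order and sign.

By Lemma \ref{alg}(a), the three ways of grouping the principal directions in pairs give
smooth eigenframes on $N$, even at the points of $\Sigma$. We number them so that
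$\ell_3=\lambda_3$. The only ambiguity left in the three lines is the interchange of the
indices $1$ and $2$. Put $t=\ell_1-\ell_2$, so that $|t|=\lambda_1-\lambda_2$. Choose
$\eps_0>0$ such that the compact set $\{\lambda_1-\lambda_2\leq\eps_0\}$ lies in $N$. The
estimates below are uniform on this set.

Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, with $\chi(s)+\chi(-s)=1$ and
$\chi(s)=1$ for $s\geq1$. For $0<\eps<\eps_0$, define on $N$
\[
V^\eps=\chi(t/\eps)V_1+\chi(-t/\eps)V_2 .
\]
This is unchanged when $1$ and $2$ are interchanged, and by Lemma \ref{field} it equals $V$
where $|t|\geq\eps$. Extending it by $V$, we obtain a smooth vector field on all of $M^4$.
Where $|t|\leq\eps$, we have
\begin{equation}\label{glue}
\dv V^\eps=\chi(t/\eps)\dv V_1+\chi(-t/\eps)\dv V_2
+\eps^{-1}\chi'(t/\eps)\<\nabla t,V_1-V_2\>.
\end{equation}
Since the $\theta_i$ are bounded, (\ref{div}) shows that $\dv V_1$ and $\dv V_2$ are both
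equal to $-2\Phi+O(|t|)$. Moreover, (\ref{bianchi}) and the definition of the $V_i$ give
\begin{align*}
\nabla t&=(\ell_1-\ell_3)(\theta_1-\theta_2)+O(|t|),\\
V_1-V_2&=\ell_1^{-1/3}(\ell_1-\ell_3)(\theta_2-\theta_1)+O(|t|).
\end{align*}
Therefore
\[
\<\nabla t,V_1-V_2\>\leq-\ell_1^{-1/3}\|\nabla t\|^2+C|t|\,\|\nabla t\|\leq Ct^2 .
\]
As $\chi'\geq0$, the last term of (\ref{glue}) is at most $C\eps$. Together with Lemma
\ref{field}, this proves that $\dv V^\eps\leq-2\Phi+C\eps$ on all of $M^4$. Integrating and
letting $\eps\to0$, we conclude that $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first determine the universal cover, and for this we may assume $M^4$ oriented. Note
that $M^4$ is not flat if $c=0$, since a compact flat $n$-manifold has no isometric
immersion into $\R^{2n-1}$ by a theorem of Tompkins \cite{To}. In view of Theorem
\ref{local}, we may then suppose that the normal bundle is flat. By Corollary \ref{signs},
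$W^+$ and $W^-$ have the same eigenvalues everywhere.

If $\Omega$ is nonempty, Proposition \ref{key} and Corollary \ref{typeD} show that the
universal cover is $\Sp^2\times\Sp^2$. If $\Omega$ is empty, then $\cR\geq cI\geq0$. By
Tachibana's theorem \cite{Ta}, a compact Einstein manifold with nonnegative curvature
operator is locally symmetric. The universal cover is thus $\R^4$, $\mathbb{CP}^2$,
$\Sp^4$ or $\Sp^2\times\Sp^2$ with its symmetric Einstein metric. The first requires $c=0$
and has been excluded. The second is impossible because exactly one of $W^\pm$ vanishes on
$\mathbb{CP}^2$.

We now return to the original manifold. If its universal cover is $\Sp^4$, then it is
$\Sp^4$ or $\mathbb{RP}^4$. The latter does not even immerse smoothly in $\R^6$ or $\Sp^6$,
since its third normal Stiefel--Whitney class is nonzero.

Finally, suppose that $c=0$ and that the universal cover is $\Sp^2\times\Sp^2$. By Moore's
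theorem \cite{Mo}, an isometric immersion with codimension two into Euclidean space of a
product of two compact manifolds, each of dimension at least two, is a product of
hypersurfaces. As round spheres are rigid in $\R^3$, the lift of $f$ is the standard
embedding. Being injective, it forces the covering to be trivial.
\end{proof}

We now show that Theorem \ref{local} fails in Lorentzian signature.

\begin{example}\label{lorentz}
Write Minkowski space as $\mathbb{L}^6=\R^2\times\mathbb{C}^2$, with metric
$2\,du\,dv+|dz_1|^2+|dz_2|^2$. For $|u|<1$, let $r=\cos(\sqrt2\,u)$ and
\[
f(u,v,x,y)=(u,v,F),\qquad F=\big(re^{ix},\ (xr\sinh u+iy)e^{iu}\big).
\]
The vectors $F_x$ and $F_y$ are orthogonal, of lengths $r\cosh u$ and $1$. So the induced
metric is Lorentzian, with
\[
g^{uu}=g^{ux}=g^{uy}=g^{xy}=0,\qquad g^{xx}=(r\cosh u)^{-2},\qquad g^{yy}=1 .
\]
An orthonormal normal frame is $\xi_p=N_p-\<N_p,F_u\>\partial_v$, where
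\[
N_1=(e^{ix},0),\qquad N_2=(ie^{ix}\sinh u,\,-e^{iu})/\cosh u .
\]
Up to symmetry, the only nonzero components of the second fundamental form are
\[
\alpha_{xx}=-r\xi_1,\qquad\alpha_{ux}=-r\xi_2,\qquad\alpha_{uy}=\xi_2/\cosh u,\qquad
\alpha_{uu}=-2r\xi_1+\<F_{uu},N_2\>\xi_2 .
\]
The Gauss equation gives
\[
\Ric_{ij}=g^{xx}\big(\<\alpha_{xx},\alpha_{ij}\>-\<\alpha_{xi},\alpha_{xj}\>\big)
-\<\alpha_{yi},\alpha_{yj}\>.
\]
Thus $\Ric_{uu}=g^{xx}(2r^2-r^2)-\cosh^{-2}u=0$, and the other components vanish as well.
The metric is not flat, because
$\<\alpha_{uu},\alpha_{yy}\>-\|\alpha_{uy}\|^2\neq0$. However, the normal connection form
$\<d\xi_1,\xi_2\>=\tanh u\,dx$ is not closed. Hence the torsion vector of this vacuum
space-time of embedding class two is not a gradient, which confirms the doubt raised in
\cite{Ba}. The example concerns the given immersion, and does not exclude other immersions
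of the same metric with flat normal bundle.
\end{example}

We have not obtained a local classification, nor have we settled the compact case in
hyperbolic space. For the latter we expect the same answer as in Theorem \ref{main}.

\begin{conjecture}
A compact connected Einstein four-manifold that admits an isometric immersion into
$\Q_c^6$, $c<0$, is either a round sphere or is covered by $\Sp^2\times\Sp^2$ with its
product Einstein metric.
\end{conjecture}

\begin{remark}
Theorem \ref{local}, Proposition \ref{key} and Corollary \ref{typeD} do not use the sign of
$c$. They show that all sectional curvatures of a counterexample would be at least $c$.
What is missing for $c<0$ is a substitute for Tachibana's theorem under this weaker bound.
\end{remark}

\end{document}
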